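\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}

\title{On the Cohn--Lagarias conjectures over $\mathbb F_q[T]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

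\begin{document}

\begin{abstract}
We study the $2$-part of the class group of $\F_q[T,\sqrt{dP}]$ for a fixed polynomial $d$ and a varying prime $P$. We prove that the Frobenius elements acting on the $2$-adic Tate modules of the associated curves are equidistributed in cosets of the pure braid monodromy. For $d$ irreducible and $q$ odd and large in terms of $k$, it follows that $2^k$ divides the class number for a proportion $2^{1-k}$ of the primes. For arbitrary squarefree $d$, we obtain the density conjecture of Cohn and Lagarias for the $2^k$-rank when $q \equiv 3 \bmod 4$ is large in terms of $k$ and the number of prime factors of $d$. We also show that their conjecture on governing fields fails over $\F_q[T]$ for every odd $q$.
\end{abstract}

\maketitle

\section{Introduction}

In 1983, Cohn and Lagarias \cite{CL83} made two conjectures about the $2$-part of the class group of $\Q(\sqrt{dp})$, where $d$ is fixed and $p$ runs over the primes. We take up both with $\F_q[T]$ in the role of $\Z$. One is proved under assumptions on $q$, and the other is disproved for all odd $q$.

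Throughout, $q$ is a power of an odd prime $p$, and a prime of $\F_q[T]$ is a monic irreducible polynomial. For a squarefree $D \in \F_q[T]$ of odd degree, let $\Cl(D)$ be the class group of the imaginary quadratic ring $\F_q[T,\sqrt D]$. We write $h(D)$ for its order, and
\begin{equation}
r_j(D) = \dim_{\F_2} 2^{j-1}\Cl(D)/2^j \Cl(D), \quad j \geq 1,
\end{equation}
for its $2^j$-rank. We fix a squarefree $d \in \F_q[T]$ of degree $s \geq 1$ with $r$ prime factors, and let $\cP_n$ be the set of primes of degree $n$ that do not divide $d$. \emph{We always take $n \geq 3$ with $n+s$ odd.} Genus theory then gives $r_1(dP) = r$ for all $P \in \cP_n$.

\subsection{The main result - the density conjecture}

The density conjecture of \cite{CL83} asserts that, for every $k$, the primes for which the $2$-rank, $4$-rank, \dots, $2^k$-rank take prescribed values have a density, and that this density is rational. In its best known case the $2$-part is cyclic, and the question is how often $2^k$ divides the class number.

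\begin{thm} \label{CyclicRes}
Let $k \geq 1$, let $q > 2^{12(k+2)}$ be odd, and let $d$ be irreducible. Then there exists $\lambda > 0$ such that, as $n \to \infty$,
\begin{equation}
\#\{P \in \cP_n : 2^k \mid h(dP)\} = \frac{1}{2^{k-1}} \cdot \frac{q^n}{n} + O\left(q^{(1-\lambda)n}\right).
\end{equation}
\end{thm}

Thus $32$ divides $h(TP)$ for one sixteenth of the primes of even degree over $\F_{3^{53}}$, or over the prime field with $2^{89}-1$ elements.

For general $d$, let $\Pr(b \mid a)$ be the probability that a uniformly random $a \times a$ matrix over $\F_2$ has a kernel of dimension $b$. We assume that $\F_q$, like $\Q$, contains no primitive fourth root of unity.

\begin{thm} \label{DensityRes}
Let $k \geq 3$, and let $q \equiv 3 \bmod 4$ satisfy $q > 2^{12(kr+2)}$. Then there exists $\lambda>0$ such that for all integers $r = a_1 \geq \dots \geq a_k \geq 0$, the number of $P \in \cP_n$ with $r_j(dP) = a_j$ for $1 \leq j \leq k$ is
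\begin{equation}
c \cdot \prod_{j=3}^{k-1} \Pr(a_{j+1} \mid a_j) \cdot \frac{q^n}{n} + O\left(q^{(1-\lambda)n}\right), \quad n \to \infty.
\end{equation}
Here $c$ is a rational number depending only on $d, a_2, a_3$ and $n \bmod 4$.
\end{thm}

The number $c$ is a Chebotarev density in a field constructed in the appendix.

Over the integers, the conjecture is known up to the $8$-rank, by work of R\'edei \cite{Re39} and Stevenhagen \cite{St89}. Densities for the $16$-rank were obtained in particular families by Milovic \cite{Mi17}, Koymans and Milovic \cite{KM19}, and Koymans \cite{Ko20}, by estimating sums of spins of the kind studied in \cite{FIMR13}. We know of no density result for the $32$-rank in a family where it varies. The transition probabilities in Theorem~\ref{DensityRes} are those of Gerth's heuristic \cite{Ge87}, which Smith \cite{Sm17} established for the family of all imaginary quadratic fields. His method needs discriminants with many prime factors that vary independently.

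Over function fields, moments of class groups for fixed large $q$ were studied by Ellenberg, Venkatesh, and Westerland \cite{EVW16}, and determined for the odd part by Landesman and Levy \cite{LL24}. The work closest to ours is that of Ellenberg and Shusterman \cite{ES26}. They average arithmetic functions, such as those of M\"obius and von Mangoldt, over conductors of Galois extensions of $\F_q(T)$, using vanishing theorems for the twisted homology of braid groups. Ma \cite{Ma26} sharpened some of these vanishing theorems. As far as we know, Theorems~\ref{CyclicRes} and~\ref{DensityRes} are new for every $k \geq 4$.

\begin{remark}
The field is fixed in both theorems and its characteristic may be any odd prime, but the lower bound on $q$ grows with $k$. We do not obtain the densities for all $k$ over a single field.
\end{remark}

\subsection{The key ingredient - equidistribution of Frobenius}

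Let $U$ be the space of monic squarefree polynomials $f$ of degree $n$ that are coprime to $d$, and let $X \to U$ be the $S_n$-cover that orders the roots of $f$. The Jacobians of the curves $y^2 = d(T)f(T)$ give an action of $\pi_1(U)$ on a $2$-adic Tate module $\Lambda$. Denote by $G \subseteq \GSp(\Lambda)$ the image of $\pi_1(U)$, and by $\Pi$ the image of the geometric fundamental group of $X$, which is a normal subgroup of $G$. Each $P \in \cP_n$ has a Frobenius element $\Phi_P \in G$, defined up to conjugacy, and
\begin{equation} \label{CokerEq}
\Cl(dP) \otimes \Z_2 \cong \coker(\Phi_P - 1).
\end{equation}

\begin{thm} \label{EquiRes}
Let $\rho$ be a continuous finite-dimensional complex representation of $G$ with no nonzero $\Pi$-invariant vector. Then
\begin{equation}
\left| \sum_{P \in \cP_n} \tr \rho(\Phi_P) \right| \leq 2^s \binom{n+s}{s} 4^n q^{11n/12} \dim \rho.
\end{equation}
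\end{thm}

The proof does not use homological stability. We filter $\Pi$ by congruence subgroups attached to a sublattice of $\Lambda$ containing the vanishing cycles for collisions of two roots of $f$. On the last layer seen by a given irreducible representation of $\Pi$, a power of the monodromy around each collision acts by signs, and the nontrivial signs define a graph on the roots. The Frobenius element of a prime permutes the roots cyclically, so the representation contributes to our sum only if this graph is invariant under an $n$-cycle. Such a graph has at least $n/3$ disjoint edges, and these force the cohomology to vanish in degrees below $n/6$.

The last step is a version of a familiar argument that combines local monodromy along hyperplanes with Artin's vanishing theorem, see \cite{CDO03}. Perverse sheaves on hyperplane complements were used to bound character sums over $\F_q[T]$ by Sawin and Shusterman \cite{SS22}. We detect primes by exterior powers as in \cite{Sa21}, and we pass to characteristic zero and bound Betti numbers as in \cite{EVW16}.

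\subsection{Results for every odd $q$ - governing fields}

The other conjecture of Cohn and Lagarias was meant to explain the first. It predicts that for all $d$ and $k$ there is a \emph{governing field}, that is, a finite Galois extension in which the Frobenius class of the varying prime determines the ranks up to the $2^k$-rank. Stevenhagen \cite{St89} proved this for $k \leq 3$, and our appendix does the same over $\F_q[T]$. Koymans and Milovic \cite{KM21} showed that the $16$-rank of $\Q(\sqrt{-p})$ has no governing field, assuming a conjecture on short character sums. In our setting, the failure is unconditional.

\begin{thm} \label{GovRes}
Let $q$ be odd. There is no finite Galois extension $\Omega$ of $\F_q(T)$ such that, for all but finitely many primes $P$ of even degree, the Frobenius class of $P$ in $\Omega$ determines whether $16 \mid h(TP)$.
\end{thm}

The proof is elementary. It rests on two substitutions that take primes to primes and change the $2$-part of the class number in a known way. One of them also shows that every power of $2$ occurs, however small $q$ is.

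\begin{thm} \label{InfRes}
For every odd $q$ and every $k \geq 1$, there are infinitely many primes $P$ of even degree with $\ord_2 h(TP) = k$.
\end{thm}

Substitutions were used to produce primes with special properties by Hall \cite{Ha06}, and our quadratic substitution is a variant of the one in Cohen's recursive construction of irreducible polynomials \cite{Co92}.

\subsection{Further directions}

Our arguments leave the following questions open.

\begin{itemize}
\item What replaces Theorem~\ref{DensityRes} for $q \equiv 1 \bmod 4$ and $r \geq 2$? The Weil pairing should then change the transition probabilities.
\item The primes used in the proof of Theorem~\ref{GovRes} form a sparse set. Can one also exclude a field that governs the $16$-rank outside a set of density zero?
\end{itemize}

\subsection{Notation}

We put $N = n+s$, $K = \F_q(T)$, and $\Sigma = \operatorname{Spec} \F_q[T,d^{-1}]$, so that $X$ is the complement of the diagonals in $\Sigma^n$. The module $\Lambda$ is free of rank $N-1$ over $\Z_2$. It has a perfect alternating pairing $\langle \cdot,\cdot \rangle$, which $\Phi_P$ multiplies by $q$. We identify $\Lambda \otimes \Lambda$ with $\operatorname{End}(\Lambda)$, and define transvections, by
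\begin{equation}
(u \otimes v)(x) = \langle x,u \rangle v, \qquad t_u = 1 + u \otimes u.
\end{equation}
Implied constants may depend on $q$, $d$ and $k$, but never on $n$.

\section{Monodromy}

Recall that $\Lambda/2\Lambda$ is the space of subsets of even size of the $N$ roots of $df$, and that the pairing is the parity of the intersection. In particular $\Pi$ acts trivially on $\Lambda/2\Lambda$, so it is a pro-$2$ group.

We can study $\Pi$ over the complex numbers. Indeed, lift $d$ to the Witt ring of $\overline{\F_q}$. Over that ring $X$ is the complement of a hyperplane arrangement that has the same intersection lattice in both fibers. Blowing up the flats in projective space, as in \cite{DP95}, gives a smooth compactification whose boundary has relative normal crossings. By the specialization theorem for tame covers \cite[XIII 2.9]{SGA1}, Galois covers of $2$-power degree of the two geometric fibers correspond to each other, compatibly with inertia groups, and corresponding covers have naturally isomorphic $\Q_2$-cohomology. Compare \cite[Proposition 7.7]{EVW16}.

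Over $\CC$, label the roots of $f$ by $1,\dots,n$ and the roots of $d$ by $n+1,\dots,N$. The group $\pi_1(X(\CC))$ is generated by the standard pure braids $A_{ab}$ with $a<b$ and $a \leq n$. The braid $A_{ab}$ is a meridian of the divisor where the roots $a$ and $b$ collide. By the Picard--Lefschetz formula it acts on $\Lambda$ as $t_{\delta_{ab}}^2$, where the vanishing cycle $\delta_{ab}$ reduces to $\{a,b\}$ mod $2$. The cycles $\delta_{1b}$ with $2 \leq b \leq N$ form a basis of $\Lambda$. Those with $b \leq n$ span the homology $\Lambda_0$ of the part of the curve above a disc around the roots of $f$, and $\delta_{ab} \in \Lambda_0$ whenever $b \leq n$.

For a submodule $M \subseteq \Lambda$ of finite index and $j \geq 1$, put
\begin{equation}
\Gamma_j(M) = \Sp(\Lambda) \cap \left(1 + 2^j M \otimes M\right).
\end{equation}
This is a closed subgroup, since $M \otimes M$ is closed under composition. The group $\Gamma_j(\Lambda)$ is the principal congruence subgroup of level $2^j$. The computations below are in the spirit of A'Campo \cite{AC79}, who treated the case where all the roots move.

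\begin{lem} \label{GenLem}
The map $1+2^jY \mapsto Y$ identifies $\Gamma_j(M)/\Gamma_{j+1}(M)$ with the symmetric tensors in $(M/2M)^{\otimes 2}$. If no nonzero quadratic form $M/2M \to \F_2$ vanishes on a set $\Delta \subseteq M$, then $\Gamma_j(M)$ is topologically generated by the elements $t_\delta^{2^j}$ with $\delta \in \Delta$.
\end{lem}

\begin{proof}
The map is an injective homomorphism to $(M/2M)^{\otimes 2}$. The adjoint of $u \otimes v$ is $-v \otimes u$. Hence, writing $Y^t$ for the transposed tensor, the element $1+2^jY$ is symplectic exactly when $Y - Y^t = 2^j Y^tY$. So the image consists of symmetric tensors. These are spanned by the tensors $u \otimes u$, which are the images of the elements $t_u^{2^j}$.

A nonzero linear form $\ell$ on symmetric tensors gives a nonzero quadratic form $u \mapsto \ell(u \otimes u)$. The assumption on $\Delta$ thus implies that the elements $t_\delta^{2^i}$ generate $\Gamma_i(M)/\Gamma_{i+1}(M)$ for every $i \geq j$, which gives the second assertion.
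\end{proof}

\begin{lem} \label{LevelFourLem}
The group $\Pi$ contains $\Gamma_2(\Lambda)$.
\end{lem}

\begin{proof}
For $a \neq b$ the number $\langle \delta_{1a},\delta_{1b} \rangle$ is odd. The images of $A_{1a}^2$ and of the commutator $[A_{1a},A_{1b}]$ in $\Gamma_2(\Lambda)/\Gamma_3(\Lambda)$ are therefore
\begin{equation}
\delta_{1a} \otimes \delta_{1a}, \qquad \delta_{1a} \otimes \delta_{1b} + \delta_{1b} \otimes \delta_{1a}.
\end{equation}
These span the symmetric tensors. For $j \geq 2$ we have $(1+2^jY)^2 \equiv 1+2^{j+1}Y$ mod $2^{j+2}$, so repeated squaring gives all the deeper layers. As $\Pi$ is closed, the lemma follows.
\end{proof}

From now on we take
\begin{equation}
M = \Lambda_0 + 2\Lambda,
\end{equation}
which is stable under $\Pi$. Let $C \to \Sigma(\CC)$ be the connected cover with group $H_1(\Sigma(\CC),\F_2)$, and let $X_C \subseteq C^n$ be the preimage of $X(\CC)$.

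\begin{lem} \label{LayerLem}
For every $j \geq 1$ the following hold.
\begin{enumerate}
\item The group $\Gamma_j(M)$ is topologically generated by the $\Pi$-conjugates of the images of $A_{ab}^{2^{j-1}}$, for $a<b \leq n$. In particular it is a normal subgroup of $\Pi$.
\item The group $\pi_1(X_C)$ acts trivially by conjugation on $\Gamma_j(M)/\Gamma_{j+1}(M)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $M/2M = \Lambda_0/2\Lambda_0 \oplus B$, where $B = 2\Lambda/2M$. For any fixed $a \leq n$, the classes of $2\delta_{ac}$ with $c>n$ form a basis of $B$. The braid $A_{ac}$ acts by
\begin{equation} \label{BraidActEq}
x \mapsto x + 2\langle x,\delta_{ac} \rangle \delta_{ac}.
\end{equation}
It is thus trivial on $B$ and on $(M/2M)/B$, and it is trivial on all of $M/2M$ if $c \leq n$. So $\pi_1(X(\CC))$ acts on $M/2M$ through an elementary abelian $2$-group in which the meridians of the diagonals vanish. This action factors through $H_1(\Sigma(\CC),\F_2)^n$, and (2) follows from Lemma~\ref{GenLem}.

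For (1), let $\Delta$ be the union of the $\Pi$-orbits of the $\delta_{ab}$ with $a<b \leq n$. By \eqref{BraidActEq}, the image of $\Delta$ in $M/2M$ contains each coset $\delta_{ab}+B$. Let $Q$ be a quadratic form that vanishes on $\Delta$, and let $\beta$ be its polar form. Then
\begin{equation}
Q(x) + \beta(\delta_{ab},x) = 0, \qquad x \in B, \quad a<b \leq n.
\end{equation}
Adding the equations for $\delta_{12},\delta_{13},\delta_{23}$, whose sum vanishes in $M/2M$, we get $Q|_B = 0$. Hence $\beta(\Lambda_0,B) = 0$ as well. Finally, $Q$ vanishes on a basis of $\Lambda_0/2\Lambda_0$ and on the sums of two basis vectors. So $Q = 0$, and Lemma~\ref{GenLem} gives (1).
\end{proof}

\section{Cancellation over primes}

In this section we prove Theorem~\ref{EquiRes}. The first three lemmas concern local systems of complex vector spaces in the classical topology.

\begin{lem} \label{VanishLem}
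Let $\cL$ be a local system on $X_C$. Suppose that there are $m$ disjoint pairs $\{a,b\} \subseteq \{1,\dots,n\}$ with the following property. The preimage in $C^n$ of the diagonal $x_a = x_b$ has a component around which the monodromy of $\cL$ does not have the eigenvalue $1$. Then $H^i(X_C,\cL) = 0$ for $i < m/2$.
\end{lem}

\begin{proof}
After permuting the coordinates and applying deck transformations to them, we may assume that the given components are $y_l = y_{m+l}$ for $1 \leq l \leq m$. Forgetting $y_1,\dots,y_m$ is a fiber bundle. By the Leray spectral sequence, it is enough to prove the vanishing on a fiber $F$. On $F$ the coordinates $z_l = y_{m+l}$ are constant, and they have distinct images in $\Sigma$.

Let $\overline C$ be the smooth compactification of $C$, and let $\iota \colon F \to \overline C^{\,m}$ be the inclusion. This is an affine open immersion, so $R\iota_*\cL[m]$ is perverse. We partition $\overline C^{\,m}$ into the sets
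\begin{equation}
Y_I = \{y : y_l = z_l \text{ if and only if } l \in I\}, \qquad I \subseteq \{1,\dots,m\}.
\end{equation}
Since $H^i(F,\cL) = H^i_c(\overline C^{\,m},R\iota_*\cL)$, it suffices by excision to show that
\begin{equation} \label{StratumEq}
H^i_c(Y_I,R\iota_*\cL) = 0, \qquad i<m/2.
\end{equation}

The variety $Y_I$ is affine, and is locally cut out by $|I|$ equations. Restriction to the zero locus of one function lowers perverse degrees by at most one \cite[4.1.10]{BBD82}, so $(R\iota_*\cL)|_{Y_I}$ lies in perverse degrees at least $m-|I|$. By Artin's theorem \cite[4.1.2]{BBD82}, its compactly supported cohomology vanishes in degrees below $m-|I|$. This gives \eqref{StratumEq} when $|I| \leq m/2$.

Now let $|I|>m/2$ and $y \in Y_I$. There are fewer than $|I|$ indices outside $I$. Hence for some $l \in I$, none of the coordinates $y_1,\dots,y_m$ other than $y_l$ has the same image in $\Sigma$ as $z_l$. A small polydisc around $y$ then meets $F$ in a product, one of whose factors is a punctured disc in the coordinate $y_l$. The monodromy around this puncture does not have the eigenvalue $1$, so $\cL$ has no cohomology on the punctured disc, and therefore none on the product. Thus $R\iota_*\cL$ vanishes on $Y_I$.
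\end{proof}

The group $\pi_1(U)$ acts by conjugation on $\Pi$, and maps to $S_n$. We call a continuous irreducible complex representation of $\Pi$ \emph{balanced} if its isomorphism class is fixed by some element of $\pi_1(U)$ that maps to an $n$-cycle. This property is preserved by duality and by conjugation under $G$.

\begin{lem} \label{BalancedLem}
If $\tau$ is balanced and nontrivial, then $H^i(X(\CC),\tau) = 0$ for $i<n/6$.
\end{lem}

\begin{proof}
An element of $\pi_1(U)$ that maps to $\sigma \in S_n$ conjugates inertia groups along $x_a = x_b$ to inertia groups along $x_{\sigma a} = x_{\sigma b}$, and likewise for the divisors $d(x_a) = 0$. So there is an $n$-cycle that preserves the order of $\tau(A_{ab})$, as a function of the pair $\{a,b\} \subseteq \{1,\dots,n\}$. It also preserves the set of $a \leq n$ for which $\tau(A_{ac}) \neq 1$ for some $c>n$.

Suppose first that $\tau(A_{ab}) \neq 1$ for some $a<b \leq n$, and let $2^j$ be the largest order of such an element. The pairs that attain this order form a nonempty graph on $\{1,\dots,n\}$ that is invariant under an $n$-cycle. The orbit of one edge is either a perfect matching or a disjoint union of cycles covering all the vertices. The graph thus has at least $n/3$ disjoint edges.

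By Lemma~\ref{LayerLem}(1), the representation $\tau$ is trivial on $\Gamma_{j+1}(M)$. We decompose it as
\begin{equation}
\tau = \bigoplus_\xi \tau_\xi
\end{equation}
according to the characters $\xi \colon \Gamma_j(M)/\Gamma_{j+1}(M) \to \{\pm 1\}$ that occur in it. As $\tau$ is irreducible, $\pi_1(X(\CC))$ permutes these characters transitively. By Lemma~\ref{LayerLem}(2), each $\tau_\xi$ is a local system on $X_C$.

Fix $\xi$ and an edge $\{a,b\}$. The element $A_{ab}^{2^{j-1}}$ acts by $-1$ on one of the summands. By transitivity, $A_{ab}$ has a conjugate in $\pi_1(X(\CC))$ whose $2^{j-1}$-th power acts by $-1$ on $\tau_\xi$. This conjugate lifts to a meridian in $X_C$ around a component of the preimage of $x_a = x_b$, and it does not have the eigenvalue $1$ on $\tau_\xi$. Lemma~\ref{VanishLem} now gives $H^i(X_C,\tau_\xi) = 0$ for $i<n/6$. Since $H^i(X(\CC),\tau)$ injects into $H^i(X_C,\tau)$, we are done in this case.

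In the remaining case $\tau$ factors through $\pi_1(\Sigma(\CC))^n$, so $\tau = \tau_1 \boxtimes \dots \boxtimes \tau_n$ with each $\tau_a$ irreducible. Some $\tau_a$ is nontrivial, so all of them are, by the first paragraph. Hence $H^0(\Sigma(\CC),\tau_a) = 0$ for every $a$. Let $\iota \colon X \to \Sigma^n$ be the inclusion. By \cite{To96}, the sheaf $R^e\iota_*\tau = \tau \otimes R^e\iota_*\CC$ is a direct sum of restrictions of $\tau$ to the partial diagonals indexed by partitions of $\{1,\dots,n\}$ into $n-e$ blocks. Such a partition has at least $n-2e$ singletons, so the K\"unneth formula gives
\begin{equation}
H^i(\Sigma(\CC)^n,R^e\iota_*\tau) = 0, \qquad i<n-2e.
\end{equation}
Every nonzero term of the Leray spectral sequence therefore has total degree at least $\max\{e,n-e\} \geq n/2$.
\end{proof}

\begin{lem} \label{BettiLem}
Every local system $\cL$ on $U(\CC)$ satisfies
\begin{equation}
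\sum_i \dim H^i_c(U(\CC),\cL) \leq 2^N \binom{N}{s} \operatorname{rank} \cL.
\end{equation}
\end{lem}

\begin{proof}
We use the cells of Fox and Neuwirth \cite{FN62}. After a homeomorphism of the plane, the roots of $d$ are distinct real numbers. Order the $N$ roots of $df$ by real part, and then by imaginary part. Record which consecutive roots have the same real part, and which $s$ of the positions hold roots of $d$. There are at most $2^N\binom Ns$ possible records. The configurations with a given record form a relatively open convex set, whose boundary lies in cells of smaller dimension. Each cell contributes $\operatorname{rank}\cL$ to compactly supported cohomology, and the bound follows by excision.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{EquiRes}]
Write $\rho = \rho_1 \oplus \rho_2$, where $\rho_1$ is the sum of the $\Pi$-isotypic components of balanced type and $\rho_2$ is the sum of the others. Both are representations of $G$. The Frobenius element of $P \in \cP_n$ is an $n$-cycle on the roots of $P$, so it permutes the isotypic components of $\rho_2$ without fixing any. Hence $\tr\rho_2(\Phi_P) = 0$.

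Let $\mathrm{std}$ be the standard representation of $S_n$, of dimension $n-1$. The number
\begin{equation}
\sum_{e=0}^{n-1} (-1)^e \tr\left(\sigma, \wedge^e \mathrm{std}\right) = \det(1-\sigma, \mathrm{std})
\end{equation}
equals $n$ if $\sigma$ is an $n$-cycle, and equals $0$ otherwise. Identify $\CC$ with $\overline{\Q_2}$, and let $\cL_e$ be the lisse sheaf on $U$ attached to the dual of $\rho_1 \otimes \wedge^e\mathrm{std}$. With $\Frob_q$ the geometric Frobenius, the Grothendieck--Lefschetz formula gives
\begin{equation} \label{TraceEq}
n \sum_{P \in \cP_n} \tr\rho(\Phi_P) = \sum_{e,i} (-1)^{e+i} \tr\left(\Frob_q, H^i_c(U_{\overline{\F_q}},\cL_e)\right).
\end{equation}

The sheaves $\cL_e$ become geometrically constant on the cover of $U$ that orders the roots of $f$ and trivializes $\Lambda/2^l\Lambda$, for some $l$. This cover is defined over the Witt ring, and its components are Galois of $2$-power degree over $X$. So the comparison in Section 2 applies to it, equivariantly for its deck group over $U$. We may thus compute the dimensions of the groups in \eqref{TraceEq} over $\CC$.

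The pullback of $\cL_e^\vee$ to $X(\CC)$ is a sum of nontrivial balanced representations. By Lemma~\ref{BalancedLem} we have $H^i(U(\CC),\cL_e^\vee) = 0$ for $i<n/6$, so by Poincar\'e duality only degrees $i \leq 11n/6$ appear in \eqref{TraceEq}. Since $\cL_e$ has finite monodromy, Deligne's theorem \cite[3.3.1]{De80} bounds the eigenvalues in degree $i$ by $q^{i/2} \leq q^{11n/12}$. The ranks of the $\cL_e$ add up to at most $2^{n-1}\dim\rho$, and Lemma~\ref{BettiLem} completes the proof.
\end{proof}

For $\Phi \in \GSp(\Lambda)$, let $r_j(\Phi)$ be the $2^j$-rank of $\coker(\Phi-1)$. Every $\Phi \in \Pi\Phi_P$ is congruent to $\Phi_P$ mod $2$, so $r_1(\Phi) = r$. Let $\mu_P$ be the Haar probability measure on the coset $\Pi\Phi_P$. For $\mathbf a = (a_1,\dots,a_k)$ put
\begin{equation}
\mu_P(\mathbf a) = \mu_P\{\Phi : r_j(\Phi) = a_j \text{ for } 1 \leq j \leq k\}.
\end{equation}

\begin{cor} \label{HaarCor}
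We have
\begin{equation*}
\#\{P \in \cP_n : r_j(dP) = a_j \text{ for } 1 \leq j \leq k\} = \sum_{P \in \cP_n} \mu_P(\mathbf a) + O\left(n^s 2^{(kr+2)n} q^{11n/12}\right).
\end{equation*}
\end{cor}

\begin{proof}
Let $\mathcal A$ be the finite set of isomorphism classes of abelian groups with at most $r$ generators and exponent dividing $2^k$. The functions $A \mapsto \#\Hom(A,H)$, for $H \in \mathcal A$, span all functions on $\mathcal A$. Indeed, inclusion--exclusion over the subgroups of $H$ produces the functions that count surjections onto $H$, and these form a triangular system with nonzero diagonal.

It is thus enough to compare the two sums of $\#\Hom(\coker(\Phi-1),H)$ for a fixed $H \in \mathcal A$. This function of $\Phi$ is the character of the permutation representation $\rho_H$ of $G$ on $\Hom(\Lambda,H)$, whose dimension is at most $2^{krN}$. Its integral against $\mu_P$ is the trace of $\Phi_P$ on the $\Pi$-invariants of $\rho_H$. The corollary follows from \eqref{CokerEq} and from Theorem~\ref{EquiRes}, applied to the quotient of $\rho_H$ by these invariants.
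\end{proof}

The error term saves a power of $q^n$ as soon as $q>2^{12(kr+2)}$.

\section{Class groups}

It remains to compute $\mu_P$. Given $\Phi \in \Pi\Phi_P$, the Smith normal form provides bases $(v_a)$ and $(w_a)$ of $\Lambda$ for which the matrix $\langle (\Phi-1)v_a,w_b \rangle$ is diagonal. We denote its entries by $\epsilon_a$, and order them so that $2^j \mid \epsilon_a$ exactly when $a \leq r_j(\Phi)$. Since $\langle (\Phi-1)x,y \rangle = \langle x,(q\Phi^{-1}-1)y \rangle$, we have
\begin{equation} \label{EigenEq}
\Phi v_a \equiv v_a, \quad \Phi w_a \equiv q w_a \pmod{2^j}, \qquad a \leq r_j(\Phi).
\end{equation}
Let $V \subseteq \Lambda/2\Lambda$ be the fixed space of $\Phi$, which is the same for all $\Phi$ in the coset. Both $v_1,\dots,v_r$ and $w_1,\dots,w_r$ reduce to bases of $V$.

\subsection{The cyclic case}

\begin{prop} \label{CyclicProp}
If $d$ is irreducible, then $\mu_P\{\Phi : r_k(\Phi) = 1\} = 2^{1-k}$ for every $k \geq 1$.
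\end{prop}

\begin{proof}
The space $V$ is spanned by the set of roots of whichever of $d$ and $P$ has even degree. The cycle $\delta = \delta_{1N}$ joins a root of $P$ to a root of $d$, so it pairs nontrivially with this set. For $j \geq 1$, the element $\gamma = t_\delta^{2^j}$ lies in $\Pi$. Multiplication by $\gamma$ preserves $\mu_P$, and does not change $\Phi$ mod $2^j$.

Suppose that $r_j(\Phi) = 1$. The matrix of $\gamma\Phi-1$ in the bases above is obtained from that of $\Phi-1$ by adding the numbers $2^j\langle \Phi v_a,\delta \rangle\langle \delta,w_b \rangle$. The block with $a,b \geq 2$ stays invertible, and eliminating it changes the remaining entry by a multiple of $2^{2j}$. That entry is therefore congruent to $\epsilon_1+2^j$ mod $2^{j+1}$. So exactly one of $\Phi$ and $\gamma\Phi$ has $r_{j+1} = 1$, and the measure of $\{r_{j+1} = 1\}$ is half that of $\{r_j = 1\}$.
\end{proof}

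\begin{proof}[Proof of Theorem~\ref{CyclicRes}]
Combine Proposition~\ref{CyclicProp} with Corollary~\ref{HaarCor} and the estimate $\#\cP_n = q^n/n+O(q^{n/2})$.
\end{proof}

\subsection{Higher ranks}

A perturbation of level $2^j$ shifts the matrix that determines $r_{j+1}$ only by the restriction of a symmetric form. To reach all matrices, we use perturbations of level $2^{j-1}$, together with the fact that the two eigenvalues in \eqref{EigenEq} differ mod $4$.

\begin{prop} \label{MarkovProp}
If $q \equiv 3 \bmod 4$ and $j \geq 3$, then
\begin{equation}
\mu_P(a_1,\dots,a_{j+1}) = \Pr(a_{j+1} \mid a_j) \, \mu_P(a_1,\dots,a_j).
\end{equation}
\end{prop}

\begin{proof}
For $\gamma = 1+2^{j-1}Y \in \Gamma_{j-1}(\Lambda)$, set
\begin{equation}
\beta_\gamma(x,y) = \langle Yx,y \rangle \bmod 4.
\end{equation}
As $j-1 \geq 2$, the map $\gamma \mapsto \beta_\gamma$ is a homomorphism to the symmetric bilinear forms on $\Lambda/4\Lambda$. Powers of transvections show that it is surjective. Let $\Gamma$ be the subgroup of those $\gamma$ for which $\beta_\gamma$ vanishes mod $2$ on $V \times V$. By Lemma~\ref{LevelFourLem} it is an open subgroup of $\Pi$. We show that on each coset $\Gamma\Phi \subseteq \Pi\Phi_P$ the ranks $r_1,\dots,r_j$ are constant, while $r_{j+1}$ has the law $\Pr(\cdot \mid r_j)$.

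Fix $\Phi$, write $r_j = r_j(\Phi)$, and let $\gamma \in \Gamma$. Modulo $2^{j+1}$, the matrix of $\gamma\Phi-1$ is
\begin{equation}
\operatorname{diag}(\epsilon_a) + 2^{j-1}\left(\beta_\gamma(\Phi v_a,w_b)\right)_{a,b}.
\end{equation}
The block with $a,b>r$ is invertible. Eliminating it changes the other entries by multiples of $2^{2j-2}$, which vanish mod $2^{j+1}$. By the definition of $\Gamma$, the $r \times r$ matrix that remains is congruent to $\operatorname{diag}(\epsilon_a)$ mod $2^j$. Hence $r_1,\dots,r_j$ do not change.

In this smaller matrix, the inverse of the block with $a,b>r_j$ has denominators dividing $2^{j-1}$. Eliminating this block changes the other entries by multiples of $2^{2j-(j-1)} = 2^{j+1}$. Using \eqref{EigenEq}, we conclude that $r_{j+1}(\gamma\Phi)$ is the dimension of the kernel of the matrix
\begin{equation} \label{LastMatrixEq}
\operatorname{diag}(2^{-j}\epsilon_a) + \left(\tfrac12\beta_\gamma(v_a,w_b)\right)_{a,b \leq r_j}
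\end{equation}
over $\F_2$.

The second summand in \eqref{LastMatrixEq} is a homomorphism in $\gamma$, so we only need to check that it is surjective. For linear forms $\ell,\ell' \colon \Lambda \to \Z/4\Z$, consider the symmetric form
\begin{equation}
\beta(x,y) = \ell(x)\,\ell'((\Phi-1)y) + \ell(y)\,\ell'((\Phi-1)x).
\end{equation}
It vanishes mod $2$ on $V \times V$, so it equals $\beta_\gamma$ for some $\gamma \in \Gamma$. For $a,b \leq r_j$, the congruences \eqref{EigenEq} give
\begin{equation}
\beta(v_a,w_b) = (q-1)\,\ell(v_a)\,\ell'(w_b) = 2\,\ell(v_a)\,\ell'(w_b).
\end{equation}
Taking $\ell$ and $\ell'$ from the bases dual to $(v_a)$ and $(w_b)$, we obtain every matrix with a single nonzero entry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{DensityRes}]
By Proposition~\ref{MarkovProp},
\begin{equation}
\sum_{P \in \cP_n} \mu_P(a_1,\dots,a_k) = \prod_{j=3}^{k-1}\Pr(a_{j+1} \mid a_j) \sum_{P \in \cP_n}\mu_P(a_1,a_2,a_3).
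\end{equation}
We apply Corollary~\ref{HaarCor} to both sides. It remains to count the $P \in \cP_n$ with $r_2(dP) = a_2$ and $r_3(dP) = a_3$. By Proposition~\ref{EightProp}, these conditions depend only on the Frobenius class of $P$ in a fixed extension whose constant field lies in $\F_{q^4}$. The Chebotarev theorem evaluates the count as $cq^n/n+O(q^{n/2})$, with $c$ rational and depending on $n$ only mod $4$.
\end{proof}

\section{Results for every odd $q$}

Here $d = T$ and $q$ is any odd prime power. For a prime $Q$ of even degree, the $2$-part of $\Cl(TQ)$ is cyclic and nontrivial. We start with an analog of the criterion of Barrucand and Cohn \cite{BC69}.

\begin{lem} \label{QuarticLem}
Let $Q$ be a prime of even degree $m$, with a root $\omega \in \F_{q^m}$. Then $4 \mid h(TQ)$ if and only if $\omega$ is a square in $\F_{q^m}$, and $8 \mid h(TQ)$ if and only if $\omega$ is a fourth power in $\F_{q^m}$.
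\end{lem}

\begin{proof}
Put $L = K(\sqrt{TQ})$. By class field theory, $\Cl(TQ)$ is the Galois group of the maximal abelian unramified extension of $L$ in which the infinite place splits completely. Its element of order $2$ is the class of the prime $\mathfrak t$ above $T$. So, given that $2^j \mid h(TQ)$, we have $2^{j+1} \mid h(TQ)$ exactly when $\mathfrak t$ splits completely in the subextension of degree $2^j$.

The subextension of degree $2$ is $L(\sqrt Q)$. The prime $\mathfrak t$ splits there if and only if $Q(0)$ is a square in $\F_q$. As $Q(0)$ is the norm of $\omega$, this gives the first claim.

If $\omega$ is a square, let $F$ be the minimal polynomial of $\sqrt\omega$. With $z = \sqrt T$ we have $Q(z^2) = F(z)F(-z)$. The field $\F_q(z,\sqrt{F(z)},\sqrt{F(-z)})$ is unramified over $L$, and the infinite place splits completely in it because $F$ is monic of even degree. It is cyclic of degree $4$ over $L$, with generator
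\begin{equation}
z \mapsto -z, \qquad \sqrt{F(z)} \mapsto \sqrt{F(-z)} \mapsto -\sqrt{F(z)}.
\end{equation}
The prime $\mathfrak t$ splits completely there if and only if $F(0)$, the norm of $\sqrt\omega$, is a square.
\end{proof}

\begin{lem} \label{DoubleLem}
In the notation of Lemma~\ref{QuarticLem}, suppose that $\omega$ is a square and $\omega+1$ is not a square in $\F_{q^m}$. Then
\begin{equation}
P = (4T)^m \, Q(x), \qquad x = \frac{(T-1)^2}{4T},
\end{equation}
is a prime whose roots satisfy the same two conditions in $\F_{q^{2m}}$, and
\begin{equation}
\ord_2 h(TP) = \ord_2 h(TQ)+1.
\end{equation}
\end{lem}

\begin{proof}
A root $\theta$ of $P$ above $\omega$ satisfies $\theta^2-(4\omega+2)\theta+1 = 0$. The discriminant $16\omega(\omega+1)$ is not a square in $\F_{q^m}$, so $P$ is prime. The norms of $\theta$ and $\theta+1$ to $\F_{q^m}$ are $1$ and $4(\omega+1)$. Hence $\theta$ is a square and $\theta+1$ is not.

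The elements $T$, $x$ and $x+1 = (T+1)^2/4T$ agree modulo squares in $K$. So $K(\sqrt{TP})$ is a biquadratic extension of $\F_q(x)$, whose three quadratic subfields are generated by $\sqrt{xQ(x)}$, by $\sqrt{(x+1)Q(x)}$, and by $T$. The last has genus zero, so factoring the zeta function gives
\begin{equation}
h(TP) = h(TQ(T)) \cdot h(TQ(T-1)).
\end{equation}
The prime $Q(T-1)$ has the root $\omega+1$. By Lemma~\ref{QuarticLem}, the second factor is twice an odd number.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{InfRes}]
For $k = 1$ take the primes of even degree whose roots are not squares. By the Chebotarev theorem, there are also infinitely many primes $Q$ of even degree for which $\omega$ is a square but not a fourth power, and $\omega+1$ is not a square. These have $\ord_2 h(TQ) = 2$. For $k \geq 2$, apply Lemma~\ref{DoubleLem} to them $k-2$ times.
\end{proof}

Our second substitution leaves the $2$-part of the class number unchanged.

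\begin{lem} \label{OddLem}
Let $u = TB^2$ with $B \in \F_q[T]$ monic. If $P$ has even degree, and both $P$ and $P \circ u$ are prime, then $\ord_2 h(T \cdot (P \circ u)) = \ord_2 h(TP)$.
\end{lem}

\begin{proof}
The map $(T,y) \mapsto (u(T),B(T)y)$ sends the curve $y^2 = TP(u(T))$ to the curve $y^2 = TP(T)$, and has odd degree. Pullback followed by pushforward is multiplication by this degree. So the $2$-part of $\Cl(TP)$ is a direct summand of the $2$-part of $\Cl(T \cdot (P \circ u))$. Both groups are cyclic and nontrivial, so they are isomorphic.
\end{proof}

Call $\Omega$ a \emph{governing field} if it has the property that Theorem~\ref{GovRes} rules out. We now remove ramification from such a field, using maps of the kind introduced by Abhyankar \cite{Ab57}.

\begin{lem} \label{UnramLem}
If a governing field exists, then there is one that contains $\F_{q^2}$ and is unramified outside $\{0,\infty\}$.
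\end{lem}

\begin{proof}
Let $\Omega$ be a governing field. Enlarging it, we may assume that $\F_{q^2} \subseteq \Omega$. Let $\mathcal G$ be the absolute Galois group of $\F_{q^2}(T)$. Let $\varphi \colon \mathcal G \to \{0,1\}$ be the function, depending only on the restriction to $\Omega$, whose value at $\Frob_P$ records whether $16 \mid h(TP)$.

Choose a monic nonconstant $A \in \F_q[T]$ with $A(0) \neq 0$ that vanishes at all the branch points of $\Omega$ outside $\{0,\infty\}$. For a large prime number $\ell$ set
\begin{equation}
u = T^\ell A^{2p}, \qquad e = \deg u, \qquad \text{so that} \quad u' = \ell\, T^{\ell-1}A^{2p}.
\end{equation}
This $u$ has the shape required in Lemma~\ref{OddLem}. Let $\theta$ be a root of $u(Z)-T \in K[Z]$. Transport $\Omega/K$ to an extension of $\F_q(\theta)$ by $T \mapsto \theta$, and let $\Omega_u$ be its Galois closure over $K$. The map $u$ sends its own critical points, and all the branch points of $\Omega$, into $\{0,\infty\}$. Hence $\Omega_u/K$ is unramified outside $\{0,\infty\}$. We shall prove that $\Omega \cap \Omega_u$ is a governing field.

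We claim first that $\mathcal G$ acts on the roots of $u(Z)-T$ as the alternating group $A_e$. The discriminant is a constant times $T^{e-1}$, which is a square in $\F_{q^2}(T)$, so the image is a transitive subgroup of $A_e$. Over $\F_{q^2}((T))$ the polynomial has an Eisenstein factor of degree $\ell$, so the image has an element of order $\ell$. Since $e/2<\ell \leq e-3$, this element is an $\ell$-cycle and the image is primitive. Jordan's theorem \cite[Theorem 13.9]{Wi64} says that a primitive group of degree $e$ with a cycle of prime length at most $e-3$ contains $A_e$. This proves the claim.

The subgroup of $\mathcal G$ that fixes $\Omega$ maps to a normal subgroup of the simple group $A_e$ of index at most $[\Omega:K]$. For large $\ell$ it therefore maps onto $A_e$. Let $\mathcal C \subseteq \mathcal G$ be the set of elements that act as $e$-cycles. As $e$ is odd, every element of $\mathcal G$ agrees on $\Omega$ with some element of $\mathcal C$.

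If $P$ is unramified in $\Omega_u$ and $\Frob_P \in \mathcal C$, then $P \circ u$ is prime. Viewed as a prime of $\F_q(\theta)$, it has Frobenius element $\Frob_P^e$. So the Frobenius class of $P \circ u$ in $\Omega$ is determined by that of $P$ in $\Omega_u$. By Lemma~\ref{OddLem} and the Chebotarev theorem, the value of $\varphi$ at an element of $\mathcal C$ depends only on its restriction to $\Omega_u$.

Now let $g,g' \in \mathcal G$ agree on $\Omega \cap \Omega_u$. To show that $\varphi(g) = \varphi(g')$, we may assume that $g \in \mathcal C$. There is a $g'' \in \mathcal G$ that agrees with $g$ on $\Omega_u$ and with $g'$ on $\Omega$. Then $g'' \in \mathcal C$, and so $\varphi(g) = \varphi(g'') = \varphi(g')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{GovRes}]
Suppose that a governing field exists, and take $\Omega$ as in Lemma~\ref{UnramLem}. With $x = (T-1)^2/4T$, let $\Omega'$ be the Galois closure of $\Omega(\sqrt T)$ over $\F_q(x)$. It contains $\F_{q^2}$, $\sqrt x$ and $\sqrt{x+1}$. The only place of $K$ above $x = 0$ is $T = 1$, and $\Omega(\sqrt T)/K$ is unramified there. So the ramification index of $\Omega'$ above $x = 0$ is $2$, and $x^{1/4} \notin \Omega'$.

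Choose $g \in \Gal(\Omega'/\F_q(x))$ that fixes $\F_{q^2}(\sqrt x)$ and negates $\sqrt{x+1}$. It has two extensions $g_+,g_-$ to the Galois extension $\Omega'(x^{1/4})$ of $\F_q(x)$, with $g_\pm(x^{1/4}) = \pm x^{1/4}$. By the Chebotarev theorem there are infinitely many primes $Q_\pm \in \F_q[x]$ with Frobenius element $g_\pm$. They have even degree and satisfy the hypotheses of Lemma~\ref{DoubleLem}. The roots of $Q_+$ are fourth powers, and those of $Q_-$ are not.

Let $P_\pm$ be the primes of $K$ above $Q_\pm$. Lemmas~\ref{QuarticLem} and~\ref{DoubleLem} give
\begin{equation}
\ord_2 h(TP_+) \geq 4, \qquad \ord_2 h(TP_-) = 3.
\end{equation}
On the other hand, the restriction of $g^2$ to $\Omega$ is a Frobenius element for both $P_+$ and $P_-$. This is a contradiction.
\end{proof}

\appendix

\section{A governing field for the $8$-rank}

We adapt Stevenhagen's theorem to $\F_q[T]$. The argument is the one by R\'edei reciprocity from \cite{St22}, written in terms of cochains.

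\begin{prop} \label{EightProp}
Let $q$ be odd. There is a finite Galois extension $\Omega_d/K$, whose group has exponent dividing $4$, with the following property. For primes $P \nmid d$ with $\deg(dP)$ odd, the ranks $r_2(dP)$ and $r_3(dP)$ depend only on the Frobenius class of $P$ in $\Omega_d$.
\end{prop}

\begin{proof}
Let $S$ consist of $\infty$ and the places dividing $d$, and let $W$ be the finite group of $S$-units modulo squares. For $a \in K^\times$, let $\chi_a$ be the $\F_2$-valued Galois character of $K(\sqrt a)$. For each pair $a,b \in W$ such that $\chi_b \cup \chi_a$ is a coboundary, fix a cochain $\psi_{b,a}$ with $\partial\psi_{b,a} = \chi_b \cup \chi_a$. The triple $(\chi_b,\chi_a,\psi_{b,a})$ is a homomorphism to the group of unitriangular $3 \times 3$ matrices over $\F_2$. After adding a quadratic character to $\psi_{b,a}$, we may assume that it is unramified outside $S$. Let $\Omega_d$ be the field cut out by all these homomorphisms.

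The field $\Omega_d$ contains $\sqrt a$ for every $a \in W$. By quadratic reciprocity, the Frobenius class of $P$ therefore determines the square class of $P$ in each completion $K_v$ with $v \in S$. We fix these square classes, and put $D = dP$ and $L = K(\sqrt D)$.

By genus theory, the primes $\mathfrak p_v$ of $L$ above the places $v \mid d$ form a basis of $\Cl(D)[2]$. The characters of $\Cl(D)$ of order dividing $2$ are given by the $\chi_a$ for which $a \in W$ is a square at the infinite place of $L$. Such a character vanishes at $\mathfrak p_v$ exactly when $a$ or $D/a$ is a square in $K_v$. The following two groups are thus determined by the square classes that we fixed:
\begin{itemize}
\item the group of those $a$ as above for which $\chi_a$ vanishes on $\Cl(D)[2]$;
\item the group of products $\mathfrak b$ of distinct $\mathfrak p_v$ whose class lies in $2\Cl(D)$.
\end{itemize}
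Both have dimension $r_2(D)$. For $a$ in the first group, choose a character $\widetilde\chi_a \colon \Cl(D) \to \Q/\Z$ with $2\widetilde\chi_a = \chi_a$, where we identify $\F_2$ with $\frac12\Z/\Z$. Then $r_3(D)$ is the dimension of the kernel of the pairing $(a,\mathfrak b) \mapsto \widetilde\chi_a(\mathfrak b) \in \F_2$. It remains to show that $\Frob_P$ determines this pairing.

Let $a \neq 1$ and put $c = D/a$. The character $\widetilde\chi_a$ cuts out a dihedral extension of $K$ of degree $8$, which is described by a cochain $\phi$ with $\partial\phi = \chi_a \cup \chi_c$. For $v \in S \cup \{P\}$, one of $\chi_a,\chi_c$ vanishes on the decomposition group at $v$, so $\phi$ restricts to a character of that group. This character becomes unramified over $L$. Hence, up to adding $\chi_D$, it equals $\varepsilon_v\nu_v$, where $\nu_v$ is the nontrivial unramified quadratic character, $\varepsilon_v = \widetilde\chi_a(\mathfrak p_v)$ for finite $v$, and $\varepsilon_\infty = 0$.

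Since the class of $\mathfrak b$ lies in $2\Cl(D)$, the norm of $\mathfrak b$ has a generator $b$ that is the norm of an element of $L$. At each $v \in S$ the element $a$ has the square class of $1$ or of $D$, and at the other places $a$ and $b$ are units. So all the Hilbert symbols of $(b,a)$ are trivial, and $\psi = \psi_{b,a}$ is defined. The cochain
\begin{equation}
\psi \cup \chi_c + \chi_b \cup \phi
\end{equation}
is a $2$-cocycle, so its local invariants add up to zero.

Outside $S \cup \{P\}$ the cocycle is unramified and its invariant vanishes. At $P$ both $\chi_a$ and $\chi_b$ vanish, and the invariant is $\psi(\Frob_P)$. At $v \in S$ each of the two summands is a cocycle. The invariant of the first depends only on $a$, $b$ and the square class of $P$ in $K_v$. The invariant of the second is $v(b)\varepsilon_v$, because $b$ is a norm from $L$. We conclude that
\begin{equation}
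\widetilde\chi_a(\mathfrak b) = \sum_{v \in S} v(b)\varepsilon_v = \psi(\Frob_P) + \sum_{v \in S} \operatorname{inv}_v(\psi \cup \chi_c).
\end{equation}
Whether a given $b \in W$ is a norm from $L$ is also decided by the fixed square classes, by Hilbert reciprocity. So $b$ can be chosen independently of $P$, and the right hand side depends only on the Frobenius class of $P$ in $\Omega_d$.
\end{proof}

\end{document}
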